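# The ground state density of Hill's equation with white noise: a short proof and a corrected prefactor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be the density of minus the lowest eigenvalue of $-d^2/dx^2+$ white noise on the circle of length one. We give a short, self-contained proof that $f(\mu)\sim\frac4\pi\mu\exp(-\frac83\mu^{3/2})$ as $\mu\to+\infty$, with an error rate. This corrects the main theorem of Cambronero, Ramírez and Rider, whose formula has a spurious factor $\frac13e^{-\sqrt\mu/2}$. We trace that factor to the last step of their computation.

## 1. Introduction

Let $B$ be a standard Brownian motion. Let $\lambda_0$ be the lowest eigenvalue of $-d^2/dx^2+B'(x)$ on $[0,1]$ with periodic boundary conditions, and let $f$ be the density of $-\lambda_0$.

### Previous results

Cambronero and McKean [CM] expressed $f$ as an integral over circular Brownian motion. Cambronero, Ramírez and Rider [CRR] applied an infinite-dimensional Laplace method to that integral. Their Theorem 1.1 states that

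$$
f(\mu)=\frac{4}{3\pi}\,\mu\,\exp\Big(-\frac83\mu^{3/2}-\frac12\mu^{1/2}\Big)(1+o(1)),\qquad \mu\to+\infty. \tag{$*$}
$$

Their proof uses path large deviations, a Rice formula, the spectrum of a Lamé operator, estimates for a nearly degenerate Gaussian measure, and Hochstadt's formula. I know of no other derivation at this precision. A one-page erratum [CRR′] exists, whose text I have not seen. Formula $(*)$ is restated unchanged in the later paper [RR].

The integrated density of states on the line is known exactly [FL, H, FN], and McKean [M] proved a Gumbel limit for the ground state on long intervals. For the lowest Dirichlet eigenvalue on an interval of length $L\ge1$, Hsu and Labbé [HL] obtained the tail exponent up to a factor $1\pm\eta$. Kim, Kim and Yi [KKY, §2.2] recently found the sharp Dirichlet tail for growing lengths $L\gg\mu e^{4(\log\mu)^2}$. These results do not give the prefactor on a fixed circle.

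### The result

**Formula $(*)$ is false as printed.** We prove the correct formula, with a stronger error term.

**Theorem.** *The variable $-\lambda_0$ has a smooth density $f$. As $\mu\to+\infty$, with $\delta=\mu^{-1/2}\log\mu$,*

$$
P(-\lambda_0>\mu)=\frac{\sqrt\mu}{\pi}\,e^{-\frac83\mu^{3/2}}\,(1+O(\delta)), \tag{1}
$$

$$
f(\mu)=\frac{4}{\pi}\,\mu\,e^{-\frac83\mu^{3/2}}\,(1+O(\delta)). \tag{2}
$$

*The same statements hold with Dirichlet conditions on $[0,1]$.*

To my knowledge, the corrected prefactor, the error rate, the Dirichlet statement at fixed length and the proof are new. The proof has three steps.

1. We compute the mean length at which the Dirichlet ground state energy reaches $-\mu$ (§3). This step is classical.
2. We show that $P(-\lambda_0>\mu)$ is asymptotic to the reciprocal of that length, by cutting the circle and the line where the potential has no deep well (§§4–5).
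3. We differentiate (1), using convexity (§6).

The only tools are Itô's formula, Laplace's method for one real integral, and elementary probability and calculus. Nothing from [CM] or [CRR] is used. Section 7, which is not part of the proof, shows that the computation of [CRR] also gives (2) once its last step is repaired.

## 2. Notation

All functions are real, and $\|\cdot\|$ is the $L^2$ norm. For $u\in H^1(a,b)$ put

$$
\mathcal E(u)=\int_a^b u'^2\,dx+\int_a^b u^2\,dB,\qquad\text{where}\quad \int_a^b u^2\,dB:=\big[u^2B\big]_a^b-\int_a^b(u^2)'B\,dx .
$$

A *test function* on the circle $\mathbb T=\mathbb R/\mathbb Z$ is a function $u\in H^1(0,1)$ with $u(0)=u(1)$. A test function on a bounded open interval of $(0,\infty)$, or on an open arc of $\mathbb T$, is an $H^1$ function vanishing at the endpoints, extended by zero. For any of these domains $\Omega$ let

$$
\Lambda(\Omega)=\sup\{-\mathcal E(u):\ u\text{ a test function on }\Omega,\ \|u\|=1\}.
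$$

This is finite because $B$ is locally bounded. The operator is defined by the form $\mathcal E$, as in [FN]. Thus $-\lambda_0=\Lambda(\mathbb T)$, and $\Lambda(0,1)$ is its Dirichlet counterpart.

The quantity $\Lambda(\Omega)$ increases with $\Omega$ and depends only on the increments of $B$ in $\Omega$. Hence disjoint domains give independent values, and for an interval or arc the law of $\Lambda$ depends only on the length. The law of the noise on $\mathbb T$ is invariant under rotations. Write

$$
T(\mu)=P(\Lambda(\mathbb T)>\mu),\qquad D(\mu)=P(\Lambda(0,1)>\mu).
$$

Then $D\le T$.

## 3. The mean length needed to reach a level

For $\mu>0$ define

$$
m(\mu)=\sqrt{2\pi}\int_0^\infty v^{-1/2}e^{2\mu v-v^3/6}\,dv
=2\sqrt\pi\,\mu^{1/4}\int_0^\infty s^{-1/2}e^{4\mu^{3/2}(s-s^3/3)}\,ds .
$$

Laplace's method at $s=1$ gives

$$
m(\mu)=\frac{\pi}{\sqrt\mu}\,e^{\frac83\mu^{3/2}}\big(1+O(\mu^{-3/2})\big). \tag{3}
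$$

The next lemma is the classical Riccati computation [FL, H, FN, M]. We include its proof.

**Lemma 1.** *For each $\mu>0$ there is a random length $\tau_\mu>0$ such that $E\tau_\mu=m(\mu)$ and $\Lambda(0,\tau_\mu)=\mu$ almost surely.*

*Proof.* We solve $\psi''=(\mu+B')\psi$ pathwise, as the linear system

$$
\psi'=w+B\psi,\qquad w'=\mu\psi-B\psi',\qquad \psi(0)=0,\quad w(0)=1.
$$

Let $\tau=\tau_\mu\le\infty$ be the first positive zero of $\psi$. On $(0,\tau)$ the function $X=\psi'/\psi$ satisfies

$$
(X-B)'=(w/\psi)'=\mu-X^2. \tag{4}
$$

We have $X(0+)=+\infty$. If $\tau<\infty$, then $\psi'(\tau)\neq0$ by uniqueness for the system, so $X(\tau-)=-\infty$.

*The mean.* Put $V(x)=x^3/3-\mu x$ and

$$
g(x)=2\int_{-\infty}^x\int_y^\infty e^{2V(y)-2V(z)}\,dz\,dy .
$$

In the variables $v=z-y$ and $c=(y+z)/2$, the exponent is $2\mu v-v^3/6-2vc^2$. Integrating over $c$ gives $g(+\infty)=m(\mu)$. So $g$ increases from $0$ to $m(\mu)$. Differentiating twice gives

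$$
\tfrac12g''+(\mu-x^2)g'=-1.
$$

By (4) and Itô's formula, $g(X_{t\wedge\tau})+t\wedge\tau$ is a local martingale for $t>0$. It is bounded on bounded time intervals and tends to $m(\mu)$ as $t\downarrow0$. Therefore

$$
E\,g(X_{t\wedge\tau})+E(t\wedge\tau)=m(\mu).
$$

Since $g\ge0$, we get $E\tau<\infty$. Hence $g(X_{t\wedge\tau})\to0$ boundedly as $t\to\infty$, and $E\tau=m(\mu)$.

*The eigenvalue.* For $u\in C_c^\infty(0,\tau)$, equation (4) and integration by parts give

$$
\mathcal E(u)+\mu\|u\|^2=\int(u'-Xu)^2\,dx\ge0 .
$$

By density, $\Lambda(0,\tau)\le\mu$. The test function $\psi$ on $(0,\tau)$ attains equality, because $(\psi w)'=\psi'^2-(\psi^2)'B+\mu\psi^2$ integrates to zero there. ∎

As a consequence, for all $\ell,\mu>0$,

$$
P(\Lambda(0,\ell)>\mu)\le \ell/m(\mu). \tag{5}
$$

Indeed, let $G$ be the first $j\ge1$ with $\Lambda((j-1)\ell,j\ell)>\mu$. Then $G$ is geometric with mean $1/P(\Lambda(0,\ell)>\mu)$. Monotonicity of $\Lambda$ gives $\tau_\mu\le\ell G$, and taking expectations gives (5).

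## 4. Cutting away from deep wells

From now on $\mu$ is large, and

$$
n=\Big\lfloor\frac{\sqrt\mu}{4\pi\log\mu}\Big\rfloor\ge4,\qquad \nu=\mu+\frac1\mu .
$$

A *cell* is an interval $J=(i/n,(i+1)/n)$ with $i\ge 0$ an integer. Call it *deep* if $\Lambda(J)>\frac34\mu$, and *shallow* otherwise.

Cells are deep independently, with a common probability $p$. By (5), $p\le1/m(\frac34\mu)$. Since $2(3/4)^{3/2}>1$, estimate (3) shows that

$$
np^2\,m(\mu)\to0\quad\text{faster than any power of }1/\mu. \tag{6}
$$

So pairs of deep cells will be negligible. The following deterministic lemma says that imposing Dirichlet conditions inside shallow cells costs almost nothing.

**Lemma 2.** *Let $\Omega$ be $\mathbb T$ or a bounded open interval. Choose some shallow cells contained in $\Omega$, and let $Z$ be the set of their midpoints. If $\Lambda(I)\le\mu$ for every component $I$ of $\Omega\setminus Z$, then $\Lambda(\Omega)<\nu$.*

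*Proof.* For $x$ in a chosen cell, let $d(x)$ be the distance from $x$ to the nearer endpoint of that cell. Put $d=0$ elsewhere. Define the Lipschitz function

$$
\theta=\min\Big\{\frac\pi2,\ \frac1\mu\sinh\Big(\frac{\sqrt\mu}{\pi}\,d\Big)\Big\}.
$$

On $Z$ we have $\sqrt\mu\,d/\pi=\sqrt\mu/(2\pi n)\ge2\log\mu$, so $\theta=\pi/2$ there. Using $\cosh^2=\sinh^2+1$ and $\theta\le\frac\pi2\sin\theta$, we have almost everywhere

$$
\theta'^2\le\frac{\mu}{\pi^2}\Big(\theta^2+\frac1{\mu^2}\Big)\le\frac\mu4\sin^2\theta+\frac1{\pi^2\mu}. \tag{7}
$$

Let $u$ be a test function on $\Omega$ with $\|u\|=1$. Put $u_1=u\cos\theta$ and $u_2=u\sin\theta$. Then $u_1^2+u_2^2=u^2$ and $u_1'^2+u_2'^2=u'^2+\theta'^2u^2$. The noise term of $\mathcal E$ is linear in $u^2$, so

$$
-\mathcal E(u)=-\mathcal E(u_1)-\mathcal E(u_2)+\int\theta'^2u^2\,dx . \tag{8}
$$

The function $u_1$ vanishes on $Z$, so it is a sum of test functions on the components of $\Omega\setminus Z$. Hence $-\mathcal E(u_1)\le\mu\|u_1\|^2$. Likewise $u_2$ is a sum of test functions on shallow cells, so $-\mathcal E(u_2)\le\frac34\mu\|u_2\|^2$. By (7) and (8),

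$$
-\mathcal E(u)\le\mu\|u_1\|^2+\Big(\frac34+\frac14\Big)\mu\|u_2\|^2+\frac1{\pi^2\mu}=\mu+\frac1{\pi^2\mu}.
$$

Taking the supremum over $u$ proves the lemma. ∎

Identity (8) is the IMS localization formula [CFKS, Ch. 3]. The exponential profile of $\theta$ is in the spirit of Agmon's decay estimates.

## 5. The tail: proof of (1)

### Upper bound: cutting the circle

Fix one of the $n$ cells of $\mathbb T$. Call it $J$, and let $z$ be its midpoint. Split the event $\{\Lambda(\mathbb T)>\nu\}$ into three parts.

- *$J$ is shallow.* Lemma 2 forces $\Lambda(\mathbb T\setminus\{z\})>\mu$. This part has probability at most $D(\mu)$, which is at most $1/m(\mu)$ by (5).
- *$J$ is the only deep cell.* The $n$ rotations of this part by multiples of $1/n$ are disjoint, equally likely, and contained in $\{\Lambda(\mathbb T)>\nu\}$. So it has probability at most $T(\nu)/n$.
- *$J$ and some other cell are both deep.* This part has probability at most $np^2$.

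Therefore

$$
\Big(1-\frac1n\Big)T(\nu)\le\frac1{m(\mu)}+np^2. \tag{9}
$$

### Lower bound: cutting the line

Let $h=1-2/n$, and consider the unit windows $W_j=(jh,jh+1)$ for $j\ge0$. The last two cells of $W_j$ are the first two cells of $W_{j+1}$. Since $2h\ge1$, non-consecutive windows are disjoint.

Call $W_j$ *good* if $\Lambda(W_j)\le\mu$ and at least one of its last two cells is shallow. This event depends only on the noise in $W_j$. Its complement has probability

$$
r\le D(\mu)+p^2,
$$

which is the same for all $j$. Let $N$ be the index of the first window that is not good.

Suppose that $N\ge k\ge1$. For each $j<k$, choose a shallow cell among the last two cells of $W_j$. The midpoints of these cells cut $W_0\cup\dots\cup W_{k-1}$ into intervals, each contained in a good window. This union contains $(0,kh)$, so Lemma 2 gives $\Lambda(0,kh)<\nu$. By Lemma 1, $\tau_\nu>kh$. Thus $hN\le\tau_\nu$, and

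$$
EN\le m(\nu)/h<\infty .
$$

The event $\{N\ge k-1\}$ depends only on $W_0,\dots,W_{k-2}$, which are disjoint from $W_k$. So

$$
P(N=k)\le r\,P(N\ge k-1).
$$

Summing over $k\ge0$ gives $1\le r\,(2+EN)$. Therefore

$$
D(\mu)\ge\frac{1-2/n}{m(\nu)+2}-p^2. \tag{10}
$$

### Conclusion

We have $1/n=O(\delta)$, and (3) gives $m(\nu)/m(\mu)=1+O(\mu^{-1/2})$. By (6), the bounds (9) and (10) become

$$
T(\nu)\,m(\nu)\le1+O(\delta),\qquad D(\mu)\,m(\mu)\ge1-O(\delta).
$$

Every large number has the form $\nu=\mu+1/\mu$ with $\mu$ large, and $\delta(\nu)\sim\delta(\mu)$. So the first bound also holds with $\mu$ in place of $\nu$. Since $D\le T$, both $D(\mu)$ and $T(\mu)$ equal $(1+O(\delta))/m(\mu)$. With (3), this proves (1) for both boundary conditions.

## 6. The density: proof of (2)

As in [RR], we separate the constant mode of the noise. Write $B(x)=\xi x+B^0(x)$ on $[0,1]$, where $\xi=B(1)$ is standard normal and independent of the bridge $B^0$. Adding a constant to the potential shifts the spectrum by that constant. So $\Lambda(\mathbb T)=Y-\xi$, where $Y$ depends only on $B^0$.

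With $\varphi$ the standard normal density,

$$
T(\mu)=\int_{\mathbb R}\varphi(y-\mu)P(Y>y)\,dy
=e^{-\mu^2/2}\int_{\mathbb R}e^{\mu y}\,\varphi(y)P(Y>y)\,dy .
$$

The last integral is the Laplace transform of a nonzero positive measure, and it is finite for all real $\mu$. It is therefore smooth and, by Hölder's inequality, log-convex. Hence $f=-T'$ is a smooth density, and $F(\mu)+\mu^2/2$ is convex, where $F=\log T$.

The derivative of a convex function lies between its backward and forward difference quotients. With step one, this gives

$$
F(\mu)-F(\mu-1)-\tfrac12\le F'(\mu)\le F(\mu+1)-F(\mu)+\tfrac12 .
$$

By (1), both bounds equal $-4\sqrt\mu+O(1)$. Thus

$$
f(\mu)=-F'(\mu)\,T(\mu)=\big(4\sqrt\mu+O(1)\big)\,T(\mu),
$$

and (2) follows from (1). The same argument applies to $\Lambda(0,1)$ and $D$. The Theorem is proved. ∎

**Remark.** Independence and (5) give

$$
1-(1-D(\mu))^{\lfloor L\rfloor}\le P(\Lambda(0,L)>\mu)\le L/m(\mu).
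$$

So $P(\Lambda(0,L)>\mu)\sim L/m(\mu)$ whenever $1\ll L\ll m(\mu)$. This recovers the tail theorem of [KKY, §2.2] on a wider range of lengths.

## 7. The source of the discrepancy with $(*)$

This section is an independent check on (2). Numbering refers to the arXiv version of [CRR].

Choose the elliptic modulus $k$ so that the complete elliptic integral $K=K(k)$ equals $\sqrt\mu/4$. Then $\varepsilon:=1-k^2\sim16e^{-\sqrt\mu/2}$. Let $\Delta$ be the Hill discriminant of the Lamé operator $-d^2/dx^2+6k^2\operatorname{sn}^2(x,k)$ over its period $2K$. After rescaling, our $\Delta(2)$ is the number called $\Delta(2\mu)$ in [CRR].

Theorem 7.1 of [CRR] expresses the asymptotics of $f$ as a product of explicit factors. Inserting the values found there for every factor except the discriminant gives

$$
f(\mu)\sim\frac4{3\pi}\,\mu\,e^{-\frac83\mu^{3/2}}\cdot\frac{e^{\sqrt\mu/2}}{\sqrt{\Delta(2)^2-4}} . \tag{11}
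$$

Their Proposition 7.1 asserts that $\sqrt{\Delta(2)^2-4}\sim e^{\sqrt\mu}$, which turns (11) into $(*)$. The correct value is as follows.

**Proposition.** *As $\mu\to\infty$, we have $\Delta(2)\sim-\frac13e^{\sqrt\mu/2}$.*

*Proof.* Let $\sigma_0<\sigma_1\le\sigma_2\le\cdots$ be the $2K$-periodic eigenvalues. The classical Lamé eigenvalues [I] include

$$
\sigma_0=2\big(1+k^2-\sqrt{1-k^2+k^4}\big),\qquad \sigma_1=4+k^2,
$$

and the antiperiodic eigenvalue $\alpha=1+k^2=2-\varepsilon$. Thus $\Delta(\alpha)=-2$, and Taylor expansion gives $\alpha-\sigma_0\sim\frac34\varepsilon^2$.

The function $\Delta-2$ is entire of order $1/2$, and its zeros, with multiplicity, are the $\sigma_j$ [MW, Ch. 2]. Hadamard's factorization gives

$$
\frac{\Delta(2)-2}{-4}=\prod_{j\ge0}\frac{\sigma_j-2}{\sigma_j-\alpha}=\prod_{j\ge0}\Big(1-\frac{\varepsilon}{\sigma_j-\alpha}\Big).
$$

The factor with $j=0$ is asymptotic to $4/(3\varepsilon)$. For $j\ge1$ we have $\sigma_j-\alpha\ge\sigma_j/2$, and comparison with the zero potential gives $\sigma_j\ge(\pi j/(2K))^2$. So the remaining product is $1+O(\varepsilon K^2)$, which tends to $1$. Hence $\Delta(2)\sim-16/(3\varepsilon)\sim-\frac13e^{\sqrt\mu/2}$. ∎

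With this value the last fraction in (11) tends to $3$. So (11) becomes $f(\mu)\sim\frac4\pi\mu e^{-\frac83\mu^{3/2}}$, in exact agreement with (2). Conversely, the Theorem and the Proposition together prove (11).

Two slips in [CRR] account for the difference.

- Hochstadt's formula in their §4.1 is normalized for period $1$ but applied to a potential of period $1/2$. This doubles the exponent in the discriminant.
- The proof of their Proposition 7.1 ends with $\cosh(\sqrt\mu+O(1))$, and the $O(1)$ is then dropped. This loses the constant $3$.
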